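\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}

\title[SG and LSI for zero-range processes]{Spectral gap and logarithmic Sobolev inequalities for zero-range processes with arbitrary nondecreasing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the spectral gap of every symmetric zero-range process with a nondecreasing jump rate. If consecutive rates have bounded ratio, and in particular if the rate is bounded, the bound has the exact order, uniformly in the underlying graph and in the number of particles. We also characterize the nondecreasing rates for which a diffusive logarithmic Sobolev inequality holds uniformly in the number of particles. No Lipschitz condition is needed. The proofs rest on a lattice form of the asymmetric Brascamp--Lieb inequality of Menz and Otto, which controls coarse-graining without an upper bound on the increments of the rate.
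\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{rate} is a function $g\colon\mathbb Z\to[0,\infty)$ with $g(k)=0$ for $k\le0$ and $g(k)>0$ for $k\ge1$. The canonical ensemble of $N$ particles on $n$ sites is the probability measure
\[
\mu_{n,N}(\eta):=\frac1{Z_{n,N}}\prod_{x=1}^n\frac1{g(1)\cdots g(\eta_x)}
\quad\text{on}\quad
X_{n,N}:=\Big\{\eta\in\mathbb N_0^n:\ \sum_x\eta_x=N\Big\}.
\]
Let $n\ge2$, $N\ge1$, and let $q$ be a symmetric irreducible $n\times n$ matrix with nonnegative entries. In the zero-range process, a particle jumps from $x$ to $y$ at rate $q(x,y)g(\eta_x)$. This process is reversible with respect to $\mu_{n,N}$, and its Dirichlet form is
\[
D_q(f):=\frac12\sum_{x,y}q(x,y)\,\E_N\Big[g(\eta_x)\big(f(\eta-e_x+e_y)-f(\eta)\big)^2\Big].
\]
Here $\E_N$ is the expectation under $\mu_{n,N}$. The process is called attractive if $g$ is nondecreasing. We set
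\[
\rho:=N/n,\qquad \varphi_N:=\E_N\,g(\eta_1),\qquad \sigma^2:=\var_{\mu_{n,N}}(\eta_1),\qquad g'(k):=g(k+1)-g(k).
\]
The notation $a\lesssim b$ means $a\le Cb$ for an \emph{absolute} constant $C$, which depends on none of $g,q,n,N$. We write $a\sim b$ if $a\lesssim b\lesssim a$.

\begin{definition}[SG and LSI]
The spectral gap (SG) $\lambda_N(q)$ and the constant $\alpha_N(q)$ of the logarithmic Sobolev inequality (LSI) are the largest numbers such that, for all $f>0$,
\[
\lambda_N(q)\var_{\mu_{n,N}}(f)\le D_q(f),\qquad
\alpha_N(q)\Ent_{\mu_{n,N}}(f)\le D_q(\sqrt f).
\]
For $a\in(0,\infty)^n$ let $\av a:=\frac1n\sum_xa_x$ and
\[
\mathcal E_q(a):=\frac12\sum_{x,y}q(x,y)(a_x-a_y)^2,\qquad H(a):=\sum_xa_x\log\frac{a_x}{\av a}.
\]
The constants $\lambda(q)$ and $\alpha(q)$ of one random walk are the largest numbers such that $\lambda(q)\sum_x(a_x-\av a)^2\le\mathcal E_q(a)$ and $\alpha(q)H(a)\le\mathcal E_q(\sqrt a)$ for all $a$.
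\end{definition}

For the nearest-neighbor walk on a box or torus of side $L$ in fixed dimension, $\lambda(q)$ and $\alpha(q)$ are both of order $L^{-2}$. For many particles, the classical results concern rates that are essentially linear.

\begin{theorem}[Landim, Sethuraman and Varadhan \cite{LSV}; Dai Pra and Posta \cite{DP}]\label{t:LSV}
Suppose that for some $k_0$
\begin{equation}\label{e:LSV}
\sup_k|g'(k)|<\infty\qquad\text{and}\qquad\inf_{k\ge0}\big(g(k+k_0)-g(k)\big)>0.
\end{equation}
Then on a box of side $L$ both $\lambda_N(q)$ and $\alpha_N(q)$ are at least $cL^{-2}$, where $c>0$ is independent of $L$ and $N$.
\end{theorem}

Outside this class the gap may depend on the density. Its order has been determined for two families of rates, by different methods.

\begin{theorem}[Morris \cite{Mor}; Nagahata \cite{Nag}]\label{t:MN}
For nearest-neighbor jumps in a region of side $L$ as above, the gap is of order $L^{-2}(1+\rho)^{-2}$ if $g(k)=1$ for $k\ge1$. It is of order $L^{-2}(1+\rho)^{a-1}$ if $g(k)=k^a$ with $0<a<1$.
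\end{theorem}

Boudou, Caputo, Dai Pra and Posta \cite{BCDP} showed that the gap of the mean-field process, $q\equiv1/n$, is at least $\inf_{k\ge0}g'(k)$. Hermon and Salez \cite{HS1} showed that $\lambda_N(q)/\lambda(q)$ lies between the mean-field gap and $\varphi_N/\sigma^2$. The latter quantity comes from linear test functions. It is the canonical version of the hydrodynamic diffusion coefficient. These results do not determine the order of the gap for a general rate. Even for bounded rates this is listed as an open problem in \cite[Section~12.4]{Set}.

We solve the problem for attractive processes. The answer involves the length scale
\[
s(m):=\min\big\{s\in\mathbb N:\ g(m+s)\ge(1+1/s)\,g(m-s)\big\},\qquad m\ge1.
\]
Note that $1\le s(m)\le m$. For nondecreasing $g$, the defining inequality holds for every $s\ge s(m)$.

\begin{theorem}\label{t:SG}
Let $g$ be nondecreasing and let $m:=\max\{1,\lfloor\rho\rfloor\}$. Then for all $n$, $N$ and $q$,
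\begin{equation}\label{e:SG}
\frac{g(m)}{s(m)^2}\ \lesssim\ \frac{\varphi_N}{\sigma^2+\rho\wedge1}\ \lesssim\ \frac{\lambda_N(q)}{\lambda(q)}\ \le\ \frac{\varphi_N}{\sigma^2}.
\end{equation}
If in addition
\begin{equation}\label{e:ratio}
g(k+1)\le A\,g(k)\qquad\text{for all }k\ge1,
\end{equation}
then $\varphi_N/\sigma^2\lesssim A^3g(m)/s(m)^2$, so that the four quantities in \eqref{e:SG} are comparable.
\end{theorem}

Every bounded nondecreasing rate satisfies \eqref{e:ratio}. Under this condition linear functions are optimal up to a constant. In this sense Theorem~\ref{t:SG} is a lattice counterpart, for these measures, of the Kannan--Lov\'asz--Simonovits conjecture, whose proof is presented in \cite{BKL}.

For the LSI, the proof of Theorem~\ref{t:LSV} needs the upper bound on $g'$. The same bound was assumed in the work on the \emph{modified} LSI for the mean-field process \cite{CP,HS2}, until Caputo, M\"unch and Salez \cite{CMS} obtained that inequality from $\inf_{k\ge0}g'(k)>0$ alone. Our second result treats the LSI itself, on every graph. On boxes and tori it replaces \eqref{e:LSV} by a necessary and sufficient condition.

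\begin{theorem}\label{t:LSI}
Let $g$ be nondecreasing, and set
\[
\kappa_N:=\min_{1\le m\le N}\frac{g(m)}{s(m)^2},\qquad\kappa:=\inf_N\kappa_N.
\]
Then $\alpha_N(q)\gtrsim\kappa_N\,\alpha(q)$ for all $n$, $N$ and $q$. Moreover,
\begin{equation}\label{e:uniform}
\kappa\,\alpha(q)\ \lesssim\ \inf_N\alpha_N(q)\ \le\ \inf_N\lambda_N(q)\ \sim\ \kappa\,\lambda(q).
\end{equation}
In particular, on boxes and tori the LSI holds with a constant $cL^{-2}$ uniformly in $N$ if and only if the SG does, and this happens if and only if $\kappa>0$.
\end{theorem}

\begin{remark}[Examples]
Up to constants depending on $a>0$, Theorem~\ref{t:SG} gives the following orders. The first two columns contain Theorem~\ref{t:MN}.
\[
\begin{array}{c|cccc}
g(k),\ k\ge1&1&k^a&\log(1+k)&1-(1+k)^{-a}\\ \hline
\lambda_N(q)/\lambda(q)&(1+\rho)^{-2}&(1+\rho)^{a-1}&(1+\rho)^{-1}&(1+\rho)^{-\min\{1+a,2\}}
\end{array}
\]
Thus for a bounded rate the gap depends on how fast $g$ approaches its limit.

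For nondecreasing $g$, the second condition in \eqref{e:LSV} implies $\kappa>0$, however fast $g$ grows. That condition is not necessary: $g(k)=\lceil\sqrt k\,\rceil^2$ has $\kappa>0$, although it is constant on arbitrarily long intervals.

For $g(k)=k^a$ with $0<a\le1$ and $q\equiv1/n$, Theorem~\ref{t:LSI} gives $\alpha_N(q)\ge c_aN^{a-1}/\log n$. This is the exact order, as one sees by testing with the indicator of $Ne_1$, whose probability is at most $n^{-aN}$.
\end{remark}

\begin{remark}[Scope]
We use monotonicity throughout. Our results therefore do not cover the nonmonotone rates allowed by \eqref{e:LSV}, nor bounded rates that produce condensation. When $\kappa=0$, we do not claim that the bound on $\alpha_N(q)$ is sharp in general.
\end{remark}

The obstacle in extending Theorem~\ref{t:LSV} is a covariance. When a conditional expectation is differenced with respect to a particle number, the term $\cov(f,g(\eta_x))$ appears, and the usual estimates of this term rely on the Lipschitz condition. Menz and Otto \cite{MO} met the same obstacle for continuous spins with a super-quadratic potential. They overcame it with an asymmetric Brascamp--Lieb inequality, in which the unbounded second derivative of the potential cancels. They then coarse-grained pairs of spins until the potential became strictly convex.

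On the lattice, their inequality amounts to a coupling of $\mu_{n,N-1}$ and $\mu_{n,N}$ that adds a single particle. This is Efron's monotonicity theorem \cite{Efr}; the connection with \cite{MO} was observed by Saumard and Wellner \cite{SW}. We use the coupling in two ways. For the LSI we coarse-grain pairs, as in \cite{MO}, and one step turns out to suffice. For the SG we exploit that the cost of the coupling does not depend on the size of the block. We can therefore merge all sites but one, which reduces a Bochner-type bound to a one-dimensional problem at the correct density.

Section~\ref{s:main} deduces the two theorems from several auxiliary statements. Those that concern the many-particle system are proved in Section~\ref{s:aux}. Section~\ref{s:conv} contains the convexification and the one-dimensional estimates. The Appendix collects standard tools.

\section{Two-scale approach on the lattice}

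\subsection{Proof of the main results}\label{s:main}

From now on all rates are nondecreasing. For a function $f$ on $X_{n,N}$ and $\xi\in X_{n,N-1}$, we write $f_x(\xi):=f(\xi+e_x)$. We denote the vector $(f_x)_x$ by $f_\bullet$ and its average by $\av f$. By the definition of the ensemble,
\begin{equation}\label{e:add}
g(\xi_x+1)\,\mu_{n,N}(\xi+e_x)=\varphi_N\,\mu_{n,N-1}(\xi),\qquad\varphi_N=\frac{Z_{n,N-1}}{Z_{n,N}}.
\end{equation}
Summing over $\xi$ shows that this $\varphi_N$ is the one defined above. It follows that $D_q(f)=\varphi_N\E_{N-1}\mathcal E_q(f_\bullet)$.

Let $\mathcal L$ and $D$ be the generator and the Dirichlet form for $q\equiv1/n$, with any number of particles. We introduce an entropic analogue $\Psi$ of $D$:
\[
D(f)=\varphi_N\,\E_{N-1}\sum_x(f_x-\av f)^2,\qquad\Psi(f):=\varphi_N\,\E_{N-1}H(f_\bullet).
\]
As in \cite{HS1}, applying the one-particle inequalities for each fixed $\xi$ removes the geometry:
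\begin{equation}\label{e:geom}
D_q(f)\ge\lambda(q)\,D(f),\qquad D_q(\sqrt f)\ge\alpha(q)\,\Psi(f).
\end{equation}
These formulas remain valid for site-dependent rates $g_x$, with $\varphi_N$ defined by the ratio of partition functions.

We begin with the SG. For a function $u$ on $X_{n,N-1}$ let
\[
Q_x(u):=D(u)+\E_{N-1}\big[g'(\xi_x)u^2\big],\qquad\beta_N:=\inf_{u\ne0}\frac{Q_x(u)}{\E_{N-1}u^2}.
\]
By symmetry $\beta_N$ does not depend on $x$. The next statement is the Bochner argument of \cite{BCDP} with the second-order term retained. For continuous spins this device is due to Helffer \cite{Hel}; see \cite{BC} for conservative systems.

\begin{proposition}\label{p:bochner}
For every $f$ on $X_{n,N}$ we have $\beta_N\var(f)\le D(f)$.
\end{proposition}

The potential $g'$ may vanish at almost all typical values of $\xi_x$. The main estimate shows that $\beta_N$ is nevertheless large enough.

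\begin{proposition}\label{p:beta}
We have $\beta_N\gtrsim\varphi_N/(\sigma^2+\rho\wedge1)$.
\end{proposition}

It remains to express $\varphi_N$ and $\sigma$ through the rate.

\begin{lemma}\label{l:scales}
Let $m=\max\{1,\lfloor\rho\rfloor\}$. Then:
\begin{itemize}
\item[(i)] $s(m)\sim1+\sigma$ and $\sigma^2+\rho\wedge1\sim(\rho\wedge1)\,s(m)^2$;
\item[(ii)] $(\rho\wedge1)\,g(m)\lesssim\varphi_N\lesssim(\rho\wedge1)\,g(m+2)$;
\item[(iii)] under \eqref{e:ratio}, $\rho\wedge1\lesssim A\sigma^2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:SG}]
The first inequality in \eqref{e:SG} follows from Lemma~\ref{l:scales}. The second follows from \eqref{e:geom} and Propositions~\ref{p:bochner} and~\ref{p:beta}.

For the third, which is taken from \cite{HS1}, choose $a\neq0$ with $\av a=0$ and $\mathcal E_q(a)=\lambda(q)|a|^2$. The function $f=\sum_xa_x\eta_x$ satisfies $D_q(f)=\varphi_N\lambda(q)|a|^2$. By exchangeability, $\var(f)=\frac n{n-1}\sigma^2|a|^2$.

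Finally, under \eqref{e:ratio}, Lemma~\ref{l:scales} gives
\[
\frac{\varphi_N}{\sigma^2}\lesssim\frac{A\,\varphi_N}{\sigma^2+\rho\wedge1}\lesssim\frac{A\,g(m+2)}{s(m)^2}\le\frac{A^3g(m)}{s(m)^2}.\qedhere
\]
\end{proof}

We turn to the LSI. Divide the sites into blocks $B$ of size two, with one block of size three if $n$ is odd. Let $P\eta:=(\sum_{x\in B}\eta_x)_B$, and let $\bar\mu$ be the law of $P\eta$ under $\mu_{n,N}$.

\begin{definition}
The renormalized rate of a block of $j$ sites is $\cR_jg(k):=Z_{j,k-1}/Z_{j,k}$ for $k\ge1$, and $\cR_jg(k):=0$ for $k\le0$.
\end{definition}

Thus $\cR_1g=g$ and $\cR_ng(N)=\varphi_N$. Since $\bar\mu(y)=Z_{n,N}^{-1}\prod_BZ_{|B|,y_B}$, the marginal $\bar\mu$ is the canonical ensemble with rates $\cR_{|B|}g$. Its partition function, and hence its $\varphi_N$, are those of the original system. We denote its functional $\Psi$ by $\bar\Psi$.

\begin{proposition}[Hierarchic criterion]\label{p:hier}
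Let $\kappa=1$. If $\delta\Ent_{\bar\mu}(F)\le\bar\Psi(F)$ for all $F>0$, then $\Ent_{\mu_{n,N}}(f)\lesssim(1+\delta^{-1})\Psi(f)$ for all $f>0$.
\end{proposition}

The role of strict convexity is played by a positive lower bound on the increments of the rate. Renormalization produces such a bound.

\begin{theorem}[Convexification]\label{t:conv}
For all $j\ge2$ and $k\ge0$ we have $(\cR_jg)'(k)\gtrsim\kappa/j$.
\end{theorem}

The last ingredient replaces the Bakry--\'Emery criterion.

\begin{proposition}\label{p:BE}
Consider site-dependent rates with $g_x'(k)\ge\delta>0$ for all $x$ and $k\ge0$. Then $\delta\Ent(f)\le\Psi(f)$ for all $f>0$.
\end{proposition}

Since $\Psi(f)\le D(f,\log f)$, this strengthens the modified LSI of \cite{CMS}. The stronger form is the one that \eqref{e:geom} converts into an LSI on any graph.

\begin{proof}[Proof of Theorem~\ref{t:LSI}]
If $\kappa>0$, we may multiply $g$ by a constant and assume $\kappa=1$. By Theorem~\ref{t:conv} and Proposition~\ref{p:BE}, the hypothesis of Proposition~\ref{p:hier} holds with $\delta\sim1$. Together with \eqref{e:geom}, this proves $\alpha_N(q)\gtrsim\kappa\,\alpha(q)$.

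To replace $\kappa$ by $\kappa_N$, multiply $g(k)$ by $2^{k-N}$ for $k>N$. The process with $N$ particles is unchanged. For $m\le N$ the value $s(m)$ does not increase. For $m>N$ the new rate has $s(m)=1$ and is at least $g(1)\ge\kappa_N$. Hence its constant $\kappa$ is at least $\kappa_N$.

The inequality $\alpha_N(q)\le\lambda_N(q)$ is standard, and $\lambda_N(q)\gtrsim\kappa\lambda(q)$ follows from \eqref{e:SG}. It remains to show that $\gamma:=\inf_N\lambda_N(q)/\lambda(q)$ satisfies $\gamma\lesssim g(m)/s(m)^2$ for every $m$. Taking $N=1$ gives $\gamma\le g(1)$, which suffices if $s(m)$ is below a given absolute constant. If $s(m)$ is large, take $N=nm$. Then $\sigma\sim s(m)$ by Lemma~\ref{l:scales}(i), and $g(m+2)\le\frac32g(m)$ because $s(m)>2$. Therefore $\gamma\le\varphi_N/\sigma^2\lesssim g(m)/s(m)^2$.
\end{proof}

Both Proposition~\ref{p:beta} and Proposition~\ref{p:hier} depend on the following form of Efron's theorem.

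\begin{lemma}[Asymmetric Brascamp--Lieb inequality on the lattice]\label{l:BL}
For $n,N\ge1$ there are functions $\theta_x\ge0$ on $X_{n,N-1}$ with $\sum_x\theta_x=1$ such that, for all $f$,
\begin{equation}\label{e:coupling}
\E_Nf=\E_{N-1}\sum_x\theta_xf_x.
\end{equation}
In particular, $\cR_ng$ is nondecreasing, and
\begin{equation}\label{e:BL}
\big|\cov_{\mu_{n,N}}\big(f,g(\eta_x)\big)\big|\le\varphi_N\,\E_{N-1}\max_y|f_x-f_y|.
\end{equation}
\end{lemma}

As in the application of \cite[Lemma~2.11]{MO}, the gradient of $f$ enters \eqref{e:BL} in $L^1$, and $g'$ does not enter at all. We will use the estimate in its integrated form \eqref{e:coupling}.

\begin{proof}
We first derive the two consequences. The choice $f=g(\eta_1)$ in \eqref{e:coupling} gives $\varphi_N\ge\varphi_{N-1}$. By \eqref{e:add} and \eqref{e:coupling}, the covariance in \eqref{e:BL} equals $\varphi_N\E_{N-1}\sum_y\theta_y(f_x-f_y)$.

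To prove \eqref{e:coupling}, consider first two sites with possibly different rates $g_1,g_2$. Let $p$ and $p^+$ be the laws of the first coordinate for $N-1$ and $N$ particles, with distribution functions $F$ and $F^+$. By \eqref{e:add},
\[
\frac{p(k-1)}{p^+(k)}=\frac{g_1(k)}{\varphi_N},\qquad\frac{p(k)}{p^+(k)}=\frac{g_2(N-k)}{\varphi_N},\qquad0\le k\le N.
\]
The first likelihood ratio is nondecreasing in $k$ and the second is nonincreasing. Hence $F(k-1)\le F^+(k)\le F(k)$, that is,
\[
\theta_1(k):=\frac{F(k)-F^+(k)}{p(k)}\in[0,1],\qquad 0\le k\le N-1.
\]
Add a particle at site $1$ with probability $\theta_1(\xi_1)$, and at site $2$ otherwise. The first coordinate then has distribution function $F-p\theta_1=F^+$, as required.

Now use induction on $n$, the case $n=1$ being trivial. The pair $(\eta_1,\eta_2+\dots+\eta_n)$ is a two-site ensemble with rates $g$ and $\cR_{n-1}g$, and the latter is nondecreasing by the induction hypothesis. The two-site rule decides whether the particle is added at site $1$. If it is not, we add it to the other sites by the rule for $n-1$ sites. In both cases, given the new value of $\eta_1$, the other sites have the law $\mu_{n-1,N-\eta_1}$.
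\end{proof}

\subsection{Proof of the auxiliary results}\label{s:aux}

We start with the analogue of the estimate of the macroscopic Fisher information in \cite[Proposition~2.13]{MO}. Here one of the two blocks has $n-1$ sites, and the constant is independent of $n$.

\begin{lemma}\label{l:proj}
Let $u$ be a function on $X_{n,M}$. Let $p$ be the law of $\eta_1$ under $\mu_{n,M}$, and let $v(k):=\E_M[u^2\mid\eta_1=k]^{1/2}$. Then
\[
\sum_{k=1}^Mp(k)g(k)\big(v(k)-v(k-1)\big)^2\le4D(u).
\]
\end{lemma}

\begin{proof}
We may assume $M\ge1$. Condition $\mu_{n,M-1}$ on $\xi_1=k-1$. The sites $2,\dots,n$ then have the law $\mu_{n-1,M-k}$. Applying Lemma~\ref{l:BL} to these sites, we obtain
\[
v(k)^2=\E_{M-1}\big[u_1^2\,\big|\,\xi_1=k-1\big],\qquad
v(k-1)^2=\E_{M-1}\Big[\sum_{y\ge2}\theta_yu_y^2\,\Big|\,\xi_1=k-1\Big].
\]
The triangle inequality in $L^2$ gives
\[
\big(v(k)-v(k-1)\big)^2\le\E_{M-1}\Big[\sum_{y\ge2}\theta_y(u_1-u_y)^2\,\Big|\,\xi_1=k-1\Big].
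\]
For every $y$ we have $(u_1-u_y)^2\le2\sum_x(u_x-\av u)^2$. Multiply by $p(k)g(k)$, which equals $\varphi_M\,\mu_{n,M-1}(\xi_1=k-1)$ by \eqref{e:add}, and sum over $k$. This proves the claim, even with the constant $2$.
\end{proof}

The proofs of Propositions~\ref{p:bochner} and~\ref{p:BE} use the classical description of an added particle as a second-class particle. The jump rates at $\xi+e_x$ are those at $\xi$, together with jumps of the added particle to a uniformly chosen site at rate $g_x'(\xi_x)$. Hence
\begin{equation}\label{e:inter}
(\mathcal Lf)_x=\mathcal L(f_x)+g_x'(\xi_x)\big(\av f-f_x\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:bochner}]
Let $-\mathcal Lf=\gamma f$, where $\gamma>0$ is the mean-field gap and $f\neq0$. Put $U^x:=f_x-\av f$. These functions do not all vanish, since $D(f)>0$. By \eqref{e:inter},
\[
\gamma f_x=-\mathcal L(f_x)+g'(\xi_x)U^x.
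\]
Multiply by $U^x$, sum over $x$ and take expectations. Because $\sum_xU^x=0$, we may replace $f_x$ by $U^x$ in both terms. This gives
\[
\gamma\sum_x\E_{N-1}(U^x)^2=\sum_xQ_x(U^x)\ge\beta_N\sum_x\E_{N-1}(U^x)^2.\qedhere
\]
\end{proof}

For the entropy estimates let $h(a,c):=a\log(a/c)-a+c$. This function is jointly convex, and
\begin{equation}\label{e:h}
h(a,c)\ge(\sqrt a-\sqrt c)^2,\qquad H(a)=\sum_xh(a_x,\av a)=\min_{c>0}\sum_xh(a_x,c).
\end{equation}
In particular $H$ is convex. Its partial derivatives are $\partial_xH(a)=\log(a_x/\av a)$. The next proof combines convexity with an intertwining relation, as was done for birth--death chains in \cite{CJ}.

\begin{proof}[Proof of Proposition~\ref{p:BE}]
Let $f$ evolve by $\partial_tf=\mathcal Lf$. By \eqref{e:inter},
\[
\frac d{dt}\Psi(f)=\varphi_N\E_{N-1}\sum_x\partial_xH(f_\bullet)\,\mathcal L(f_x)
-\varphi_N\E_{N-1}\sum_xg_x'(\xi_x)(f_x-\av f)\log\frac{f_x}{\av f}.
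\]
By convexity the first sum is at most $\mathcal L(H(f_\bullet))$, which has mean zero. In the second sum, each coefficient of $g_x'$ is nonnegative. Therefore
\[
-\frac d{dt}\Psi(f)\ge\delta\,\varphi_N\E_{N-1}\sum_x(f_x-\av f)\log f_x=\delta\,D(f,\log f)=-\delta\,\frac d{dt}\Ent(f).
\]
As $t\to\infty$ the function $f$ tends to a constant. Integrating over $t\ge0$ completes the proof.
\end{proof}

For the hierarchic criterion we need the LSI within one block. It is proved at the end of Section~\ref{s:oneD}.

\begin{lemma}\label{l:micro}
If $\kappa=1$ and $n\in\{2,3\}$, then $\Ent_{\mu_{n,N}}(f)\lesssim D(\sqrt f)$ for all $N$ and all $f>0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:hier}]
Let $F(y):=\E_N[f\mid P\eta=y]$. Then
\[
\Ent(f)=\E_N\Ent(f\mid P\eta)+\Ent_{\bar\mu}(F).
\]
Given $P\eta=y$, the blocks are independent with laws $\mu_{|B|,y_B}$. Tensorization (Theorem~\ref{t:tensor}), Lemma~\ref{l:micro}, \eqref{e:add} and \eqref{e:h} give
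\begin{align*}
\E_N\Ent(f\mid P\eta)&\lesssim\varphi_N\,\E_{N-1}\sum_B\sum_{x,z\in B}\big(\sqrt{f_x}-\sqrt{f_z}\big)^2\\
&\lesssim\varphi_N\,\E_{N-1}\sum_x\big(\sqrt{f_x}-\sqrt{\av f}\big)^2\le\Psi(f).
\end{align*}

It now suffices to show $\bar\Psi(F)\le\Psi(f)$. Let $y$ be a block configuration with $N-1$ particles. Applying Lemma~\ref{l:BL} inside the block $B$, we find weights $\theta_x\ge0$ with $\sum_{x\in B}\theta_x=1$ and
\[
F_B(y)=F(y+e_B)=\E_{N-1}\Big[\sum_{x\in B}\theta_xf_x\,\Big|\,P\xi=y\Big].
\]
Let $c(y):=\E_{N-1}[\av f\mid P\xi=y]$. By \eqref{e:h}, Jensen's inequality and $\theta_x\le1$,
\begin{align*}
H(F_\bullet(y))\le\sum_Bh\big(F_B(y),c(y)\big)
&\le\E_{N-1}\Big[\sum_x\theta_x\,h(f_x,\av f)\,\Big|\,P\xi=y\Big]\\
&\le\E_{N-1}\big[H(f_\bullet)\,\big|\,P\xi=y\big].
\end{align*}
Averaging over $y$ and multiplying by $\varphi_N$ gives the claim.
\end{proof}

\section{Convexification by one renormalization step}\label{s:conv}

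In \cite{MO}, convexification comes from a local Cram\'er theorem for large blocks. Here it comes from a variational formula for the increments of the renormalized rate, and it holds already for pairs. The one-dimensional estimates on which it depends are proved in Section~\ref{s:oneD}.

\subsection{Proof of Theorem~\ref{t:conv}}

We work on $n=j$ sites with $N=k+1$ particles, and we set $\varphi_0=0$. We claim that
\begin{equation}\label{e:var}
\varphi_N-\varphi_{N-1}=\min\Big\{\sum_xQ_x(\vartheta^x):\ \vartheta^x\colon X_{n,N-1}\to\mathbb R,\ \sum_x\vartheta^x=1\Big\}.
\end{equation}
The constraint implies $\sum_x(\vartheta^x)^2\ge1/n$, so the right side is at least $\beta_N/n$. By Proposition~\ref{p:beta} and Lemma~\ref{l:scales}, $\beta_N\gtrsim g(m)/s(m)^2\ge\kappa$. Hence \eqref{e:var} implies the theorem.

Since $\beta_N>0$, there is a minimizer $\vartheta$. It satisfies
\[
-\mathcal L\vartheta^x+g'(\xi_x)\vartheta^x=\zeta\qquad\text{for all }x,
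\]
with a Lagrange multiplier $\zeta=\zeta(\xi)$. The minimum therefore equals $\E_{N-1}\zeta$. Summing the equation over $x$ gives $\sum_xg'(\xi_x)\vartheta^x=n\zeta$. By \eqref{e:inter} and reversibility, every $f$ on $X_{n,N}$ satisfies
\[
\E_{N-1}\sum_x\vartheta^x(\mathcal Lf)_x=\E_{N-1}\Big[-\zeta\sum_xf_x+n\zeta\av f\Big]=0.
\]
Thus $f\mapsto\E_{N-1}\sum_x\vartheta^xf_x$ is an invariant signed measure of mass one. By irreducibility it equals $\mu_{n,N}$. Evaluating it at $f=\frac1n\sum_yg(\eta_y)$, we obtain
\[
\varphi_N=\varphi_{N-1}+\frac1n\E_{N-1}\sum_xg'(\xi_x)\vartheta^x=\varphi_{N-1}+\E_{N-1}\zeta.
\]
This proves \eqref{e:var}. \qed

\subsection{Proof of the one-dimensional estimates}\label{s:oneD}

Let $p$ and $p^+$ be the laws of the first coordinate under $\mu_{n,N-1}$ and $\mu_{n,N}$. For $1\le k\le N$,
\begin{equation}\label{e:slope}
\frac{p^+(k-1)}{p^+(k)}=\frac{g(k)}{\cR_{n-1}g(N-k+1)}.
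\end{equation}
By Lemma~\ref{l:BL} this ratio is nondecreasing in $k$. Hence $p^+$ is log-concave, and so is $p$. In the coupling of Lemma~\ref{l:BL} we have $\eta_1-\xi_1\in\{0,1\}$, so that $p^+(k)\le p(k-1)+p(k)$. Together with \eqref{e:add}, this gives
\begin{equation}\label{e:glow}
g(k)=\varphi_N\frac{p(k-1)}{p^+(k)}\ge\varphi_N\frac{p(k-1)}{p(k-1)+p(k)},\qquad1\le k\le N.
\end{equation}
Let $p_*=p(k_*)$ be the maximum of $p$. The same coupling and Chebyshev's inequality give
\begin{equation}\label{e:cheb}
p\big([\rho-2\sigma-1,\rho+2\sigma]\big)\ge\tfrac34,\qquad\text{and hence}\qquad1/p_*\lesssim1+\sigma.
\end{equation}

A priori, the variation of the ratio \eqref{e:slope} could be due entirely to its denominator. The next lemma uses exchangeability to exclude this.

\begin{lemma}\label{l:bulk}
Let $I=\{l,\dots,r\}$ be the set on which $p\ge p_*/400$, and let $\ell=r-l+1$. Then
\[
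\ell\le60/p_*,\qquad p(I)\ge1-\tfrac1{200},\qquad g(r+1)\ge e^{1/\ell}g(l).
\]
\end{lemma}

\begin{proof}
By log-concavity, $p\ge p_*/20$ at all integers between $(l+k_*)/2$ and $(r+k_*)/2$. Their number is at least $\max\{1,(\ell-1)/2\}\ge\ell/3$, which proves the first bound. By Lemma~\ref{l:lc}(i), the mass outside $I$ is at most $(p(l-1)+p(r+1))/p_*\le1/200$.

Suppose that the third bound fails. Then $g(l)>0$, so $l\ge1$. Start from a configuration with $\xi_1,\xi_2\in I$, and move particles one by one from site $1$ to site $2$ until $\xi_1=l-1$ or $\xi_2=r+1$. This takes between $1$ and $\ell$ moves. Each move multiplies the probability of the configuration by
\[
\frac{g(\xi_1)}{g(\xi_2+1)}\ge\frac{g(l)}{g(r+1)}>e^{-1/\ell}.
\]
Each final configuration arises from at most $\ell$ initial ones. Since $\xi_1$ and $\xi_2$ both have the law $p$,
\[
0.99\le\mu_{n,N-1}(\xi_1,\xi_2\in I)\le e\ell\big(p(l-1)+p(r+1)\big)\le\frac{120\,e}{400}<0.82,
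\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:beta}]
Let $u$ be a function on $X_{n,N-1}$, and define $v$ as in Lemma~\ref{l:proj} with $M=N-1$. Then $\E_{N-1}u^2=\sum_kp(k)v(k)^2$, and
\begin{equation}\label{e:Q}
Q_1(u)\ge\frac14\sum_{k=1}^{N-1}p(k)g(k)\big(v(k)-v(k-1)\big)^2+\sum_{k=0}^{N-1}p(k)g'(k)v(k)^2.
\end{equation}
Let $S:=\sum_{k=1}^{N-1}\min\{p(k-1),p(k)\}(v(k)-v(k-1))^2$. By Lemma~\ref{l:lc}(iii),
\begin{equation}\label{e:hardy}
\E_{N-1}u^2\lesssim v(k_*)^2+S/p_*^2.
\end{equation}

Suppose first that $\rho\le1/2$. Then $p(0)\ge1/2$, and we may take $k_*=0$. Since $g(k)\ge g(1)=g'(0)$ for $k\ge1$, \eqref{e:Q} gives $Q_1(u)\gtrsim g(1)(S+v(0)^2)$. Hence $\beta_N\gtrsim g(1)$. This proves the claim, because $\varphi_N=g(1)p^+(1)/p(0)\le2\rho\,g(1)$.

Now let $\rho>1/2$. By \eqref{e:glow}, the first sum in \eqref{e:Q} is at least $\varphi_NS/2$. Since $p(r+1)\le p(r)$, \eqref{e:glow} also gives $g(r+1)\ge\varphi_N/2$. By Lemma~\ref{l:bulk},
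\[
\sum_{k\in I}g'(k)=g(r+1)-g(l)\ge\big(1-e^{-1/\ell}\big)\frac{\varphi_N}2\gtrsim\varphi_Np_*.
\]
As $p\gtrsim p_*$ on $I$, it follows that
\[
Q_1(u)\gtrsim\varphi_N\Big(S+p_*^2\min_Iv^2\Big).
\]
For $k\in I$, the Cauchy--Schwarz inequality gives $(v(k)-v(k_*))^2\lesssim\ell S/p_*\lesssim S/p_*^2$. We may therefore replace $v(k_*)^2$ by $\min_Iv^2$ in \eqref{e:hardy}. Using \eqref{e:cheb}, we conclude that
\[
\beta_N\gtrsim\varphi_Np_*^2\gtrsim\frac{\varphi_N}{1+\sigma^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:scales}]
Write $s=s(m)$ and $T(k)=\mu_{n,N}(\eta_1\ge k)$, and note that $|m-\rho|\le1$. The function $T$ is log-concave with $T(0)=1$, so $T(k)\le T(1)^k$ for $k\ge1$. Also $T(1)\le\rho\wedge1$.

(i) The set $I$ meets the interval in \eqref{e:cheb}, and $\ell\lesssim1+\sigma$. Thus $[l,r+1]\subset[m-t,m+t]$ for an integer $t$ with $\ell\le t\lesssim1+\sigma$. Lemma~\ref{l:bulk} gives $g(m+t)\ge(1+1/t)g(m-t)$. Hence $s\lesssim1+\sigma$.

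For the converse, let $d(k)$ be the logarithm of \eqref{e:slope}, with $d=-\infty$ for $k\le0$ and $d=+\infty$ for $k>N$. Then $d(m+s)-d(m-s)\ge\log(1+1/s)\ge1/(2s)$. Therefore
\[
d(m+s)\ge\frac1{4s}\qquad\text{or}\qquad d(m-s)\le-\frac1{4s}.
\]
Accordingly, $p^+$ decays geometrically at rate $1/(4s)$ to the right of $m+s$ or to the left of $m-s$. One of the two numbers $\E_N(\eta_1-\rho)_\pm$ is thus $\lesssim s$. They are equal, so $\mu_{n,N}(|\eta_1-\rho|\ge Cs)\le1/4$ for an absolute constant $C$. Both tails are log-concave, and hence decay exponentially on the scale $s$. This gives $\sigma\lesssim s$.

The second statement in (i) follows if $\rho>1/2$. If $\rho\le1/2$, then $s=1$ and $\sigma^2\le\sum_{k\ge1}(2k-1)\rho^k\lesssim\rho$.

(ii) We have $\varphi_N\ge g(m)T(m)$. If $\rho\ge1$, then $T(m)\ge1/e$ by Lemma~\ref{l:lc}(ii). If $\rho<1$, then $\rho\le\sum_{k\ge1}T(1)^k$ gives $T(1)\ge\rho/2$. For the upper bound, \eqref{e:add} gives
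\[
\varphi_N\sum_{k\le m+1}p(k)=\sum_{k\le m+2}g(k)p^+(k)\le g(m+2)\,T(1).
\]
The mean of $p$ is at most $m+1$, so the sum on the left is at least $1/e$ by Lemma~\ref{l:lc}(ii).

(iii) If $\rho\le1/2$, then $\sigma^2\ge\rho-\rho^2\ge\rho/2$. Otherwise let $j\ge1$ be an integer nearest to $\rho$, and let $\varepsilon:=1-p^+(j)$. Then $\sigma^2\ge\varepsilon/4$, and
\[
\varepsilon\ge\mu_{n,N}(\eta_1=j-1,\,\eta_2=j+1)=\frac{g(j)}{g(j+1)}\,\mu_{n,N}(\eta_1=\eta_2=j)\ge\frac{1-2\varepsilon}A.
\]
Hence $\varepsilon\ge1/(A+2)$.
\end{proof}

It remains to prove Lemma~\ref{l:micro}. As in \cite{DP}, we treat a system of two blocks by the Hardy criterion. We use the following growth condition:
\begin{equation}\label{e:K}
j-i\lesssim g(j)-g(i)+\sqrt{g(j)}\qquad\text{for all }0\le i\le j.
\end{equation}

\begin{lemma}\label{l:two}
Let the rates $g_1,g_2$ satisfy \eqref{e:K}. Let $\pi$ be the law of the first coordinate in the corresponding two-site ensemble with $N$ particles. Then for all $v$,
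\[
\Ent_\pi(v^2)\lesssim\sum_{k=1}^N\pi(k)g_1(k)\big(v(k)-v(k-1)\big)^2.
\]
\end{lemma}

\begin{proof}
Condition \eqref{e:K} implies $g_1(k),g_2(k)\gtrsim k$. Define
\[
T(k):=\sum_{i\ge k}\pi(i),\qquad\Lambda(k):=-\log T(k),\qquad b(k):=\frac{\pi(k)}{T(k)},
\]
and
\[
d(k):=\log\frac{\pi(k-1)}{\pi(k)}=\log\frac{g_1(k)}{g_2(N-k+1)}.
\]
Both $d$ and $b$ are nondecreasing, and $\Lambda(k+1)-\Lambda(k)=-\log(1-b(k))$. Let $\bar k$ be a median of $\pi$. We claim that
\begin{equation}\label{e:iso}
\Lambda(j)\lesssim g_1(j)\,b(j)^2\qquad\text{for }\bar k<j\le N.
\end{equation}
Fix such a $j$, and write $\gamma=g_1(j)$ and $b=b(j)$. Note that $\Lambda(j)\ge\log2$.

Suppose that $b>1/2$. Then $\pi$ attains its maximum $\pi_*$ at or to the left of $j$, and $1\le j\pi_*+T(j)\le(j+2)\pi_*$. Hence
\[
\Lambda(j)\le-\log\pi(j)\le\log(j+2)+\sum_{k=1}^jd(k)_+\le\log(j+2)+\sum_{i\ge1}\log_+\frac{C\gamma}i\lesssim\gamma.
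\]

Suppose that $b\le1/2$. Then $\Lambda(k+1)-\Lambda(k)\le2b$ for $k\le j$, and
\[
d(j)=\log\frac{b(j-1)}{b(j)}+\Lambda(j)-\Lambda(j-1)\le2b.
\]
Let $F$ be the distribution function of $\pi$, and let $a$ be the smallest integer with $F(a)\ge1/4$. Then $a<j$ and $\pi(a+1)\le b$. By log-concavity,
\[
e^{-d(a+1)}=\frac{\pi(a+1)}{\pi(a)}\le\frac{F(a+1)}{F(a)}\le1+4b.
\]
It follows that $\log(\gamma/g_1(a+1))\le d(j)-d(a+1)\le6b$. Thus $\gamma-g_1(a+1)\le6b\gamma$, and \eqref{e:K} gives $j-a\lesssim b\gamma+\sqrt\gamma$. Since $\Lambda(a)\le\log\frac43$, we obtain
\[
1\lesssim\Lambda(j)\lesssim\Lambda(j)-\Lambda(a)\le2b(j-a)\lesssim b^2\gamma+b\sqrt\gamma.
\]
This forces $b\sqrt\gamma\gtrsim1$, and \eqref{e:iso} follows.

By \eqref{e:iso}, for $j>\bar k$,
\[
\frac1{\pi(j)g_1(j)}=\frac{e^{\Lambda(j)}}{b(j)g_1(j)}\lesssim b(j)\frac{e^{\Lambda(j)}}{\Lambda(j)}\lesssim\int_{\Lambda(j)}^{\Lambda(j)+b(j)}\frac{e^t}t\,dt.
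\]
The intervals of integration do not overlap, because $\Lambda(j)+b(j)\le\Lambda(j+1)$. For $k>\bar k$ we therefore have
\[
\sum_{j=\bar k+1}^k\frac1{\pi(j)g_1(j)}\lesssim\int_{\log2}^{\Lambda(k)+1}\frac{e^t}t\,dt\lesssim\frac1{T(k)\Lambda(k)}.
\]
This is the bound $B_+\lesssim1$ in Theorem~\ref{t:miclo}. Exchanging the two sites gives $B_-\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:micro}]
We first check that $\kappa=1$ implies \eqref{e:K}. Let $i\ge1$ and $t:=\lceil\sqrt{2g(i)}\,\rceil$. Since $g(i)\ge g(1)\ge\kappa=1$, we have $t^2\le6g(i)$. Either $g(i+t)\ge2g(i)$, or $s(i+t)^2\le g(i+t)<t^2$. In both cases $g(i+2t)\ge(1+1/t)g(i)$, and hence
\[
g(i+2t)-g(i)\ge t/6.
\]
Repeat this step until the next step would pass $j$. This gives
\[
j-i\le12\big(g(j)-g(i)\big)+5\sqrt{g(j)}.
\]
The bound extends to $i=0$ because $g(1)\ge1$.

The case $n=2$ is now Lemma~\ref{l:two}. For $n=3$ we write
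\[
\Ent(f)=\E_N\Ent(f\mid\eta_1)+\Ent\big(\E_N[f\mid\eta_1]\big).
\]
The first term is $\lesssim D(\sqrt f)$ by the case $n=2$. The law of $\eta_1$ is that of a two-site ensemble with rates $g$ and $\cR_2g$, and $\cR_2g$ satisfies \eqref{e:K} by Theorem~\ref{t:conv}. Lemma~\ref{l:two}, followed by Lemma~\ref{l:proj} with $u=\sqrt f$, bounds the second term by a constant times $D(\sqrt f)$.
\end{proof}

\appendix
\section{Standard tools for the SG and the LSI}

The first tool is the subadditivity of entropy for product measures; see \cite{Led}.

\begin{theorem}[Tensorization]\label{t:tensor}
If $\nu=\bigotimes_i\nu_i$, then $\Ent_\nu(f)\le\sum_i\int\Ent_{\nu_i}(f)\,d\nu$ for all $f>0$.
\end{theorem}

The second is the discrete version of the Bobkov--G\"otze criterion.

\begin{theorem}[Miclo \cite{Mic}]\label{t:miclo}
Let $\pi$ be a positive probability measure on $\{0,\dots,N\}$ with median $\bar k$, and let $c(1),\dots,c(N)>0$. Set
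\begin{align*}
B_+&:=\max_{k>\bar k}\ \pi([k,N])\log\frac1{\pi([k,N])}\sum_{j=\bar k+1}^k\frac1{c(j)},\\
B_-&:=\max_{k<\bar k}\ \pi([0,k])\log\frac1{\pi([0,k])}\sum_{j=k+1}^{\bar k}\frac1{c(j)},
\end{align*}
where an empty maximum is zero. Then for all $v$,
\[
\Ent_\pi(v^2)\lesssim(B_++B_-)\sum_{k=1}^Nc(k)\big(v(k)-v(k-1)\big)^2.
\]
\end{theorem}

We finish with three well-known properties of log-concave sequences, and include their short proofs.

\begin{lemma}\label{l:lc}
Let $X$ have a log-concave law $p$ whose support is a finite integer interval. Let $p_*=p(k_*)$ be its maximum and $T(k)=\sum_{j\ge k}p(j)$. The following statements hold, as do their mirror images.
\begin{itemize}
\item[(i)] The ratio $p/T$ is nondecreasing, $T$ is log-concave, and $T(k)\le p(k)/p_*$ for $k\ge k_*$.
\item[(ii)] $T(\lfloor\E X\rfloor)\ge1/e$.
\item[(iii)] If $v(k_*)=0$, then
\[
\sum_{k>k_*}p(k)v(k)^2\le\frac4{p_*^2}\sum_{k>k_*}p(k)\big(v(k)-v(k-1)\big)^2.
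\]
\end{itemize}
\end{lemma}

\begin{proof}
Each term of $T(k)/p(k)=\sum_{i\ge0}p(k+i)/p(k)$ is nonincreasing in $k$, which gives (i). For (ii), apply Jensen's inequality to the piecewise linear interpolation of $\log T$:
\[
\log T(\lfloor\E X\rfloor)\ge\E\log T(X)\ge\int_0^1\log t\,dt=-1.
\]
For (iii), summation by parts and (i) give
\begin{align*}
\sum_{k>k_*}p(k)v(k)^2&=\sum_{k>k_*}T(k)\big(v(k)^2-v(k-1)^2\big)\\
&\le\frac2{p_*}\sum_{k>k_*}p(k)\,|v(k)|\,|v(k)-v(k-1)|.
\end{align*}
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
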